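\documentclass[12pt]{article}

\usepackage{fullpage}
\usepackage{amssymb,amsfonts,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\cc}[1][n]{\{0,1\}^{#1}}
\newcommand{\dist}{{\sf dist}}
\newcommand{\Lip}{{\sf Lip}}
\newcommand{\distortion}{{\sf distortion}}
\newcommand{\seq}{\subseteq}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}[corollary]{Proposition}
\newtheorem{lemma}[corollary]{Lemma}
\newtheorem{claim}[corollary]{Claim}
\newtheorem{question}[corollary]{Question}
\newtheorem{problem}[corollary]{Problem}

\begin{document}

\title{On Bi-Lipschitz Bijections between Halfspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{balanced halfspace} is a set $\{x \in \cc \colon \sum_i w_i(2x_i-1) > 0\}$,
where the weights $w_i$ are such that the sum never vanishes.
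Benjamini, Cohen and Shinkar (FOCS 2014) found a bi-Lipschitz bijection between two such sets,
the half cube and the Hamming ball. They asked whether there is one between any two balanced halfspaces,
and whether every halfspace is bi-Lipschitz transitive. We answer both questions in the negative.

We first exhibit a balanced halfspace $A$, with only two distinct weights, such that every bijection
from $\cc[n-1]$ to $A$ has distortion $\Omega(\log n)$.
The bound persists when the cube is replaced by any abelian Cayley graph.

We then give a balanced halfspace with two points $a,b$ such that every bijection of the halfspace
to itself that takes $a$ to $b$ has distortion $\Omega(\sqrt{\log n/\log\log n})$.

In the positive direction, if the weights take $k$ distinct values and the ratio of any two is at most $\alpha$,
then there is an $O(k^4\alpha)$-bi-Lipschitz bijection from $\cc[n-1]$ to the halfspace.
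The dependence on $\alpha$ is optimal for every fixed $k \geq 2$.
The construction relies on the stability of the symmetric chain partition of the cube.
\end{abstract}

\thispagestyle{empty}
\pagebreak

\section{Introduction}\label{sec:intro}

Given weights $w_1,\dots,w_n$ such that $\sum_i w_i(2x_i-1) \neq 0$ for all $x \in \cc$, the set
\[
  A = \Big\{x \in \cc \colon \sum_{i=1}^n w_i(2x_i-1) > 0\Big\}
\]
is called a \emph{balanced halfspace}. It contains exactly one point of each antipodal pair, so $|A| = 2^{n-1}$.
We ask how much a bijection between two such sets must distort the Hamming distance.
For a bijection $\phi$ we write $\Lip(\phi)$ for its Lipschitz constant, and put
$\distortion(\phi) = \Lip(\phi) \cdot \Lip(\phi^{-1})$.
We call $\phi$ \emph{$C$-bi-Lipschitz} if both factors are at most $C$.

The two basic examples are the half cube $\{x \colon x_1 = 1\}$, which is a copy of $\cc[n-1]$,
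and, for odd $n$, the Hamming ball $\{x \colon |x| > n/2\}$.
Answering a question of Lovett and Viola~\cite{LV12}, Benjamini, Cohen and Shinkar~\cite{BCS}
constructed a $5$-bi-Lipschitz bijection between them.
Their proof uses the fact that in the symmetric chain partition of De~Bruijn, Tengbergen and Kruyswijk~\cite{BTK}
adjacent points lie on nearby chains. Rao and Shinkar~\cite{RS} isolated this fact as a lemma,
and used it to build a Lipschitz mapping from the majority function to the dictator function.
Later work gave bi-Lipschitz mappings for random balanced functions~\cite{JS},
and bounds on the average stretch for general sets of density $1/2$~\cite{BS}.

Our three results, described next, concern halfspaces with unequal weights.

\subsubsection*{Bijections between the cube and a halfspace}

The following problem is posed in~\cite[Section 5]{BCS}.

\begin{problem}\label{problem:halfspaces}
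Is there an $O(1)$-bi-Lipschitz bijection between any two balanced halfspaces in $\cc$?
Equivalently, is there one between $\cc[n-1]$ and every balanced halfspace?
\end{problem}

(A weaker variant, about average stretch, is also posed there. We do not consider it.)
Some sets of density $1/2$ are far from the cube for simple reasons,
for example because they consist of two distant pieces~\cite{BCS}.
Such arguments do not apply to halfspaces, and we know of no earlier super-constant lower bound for them.
In Section~\ref{sec:lower} we show that the answer to Problem~\ref{problem:halfspaces} is negative.

\begin{theorem}\label{thm:lower}
For all sufficiently large $n$ there is a balanced halfspace $A \seq \cc$, with weights $1$ and $2\lceil \log n \rceil$,
such that every bijection $\phi \colon \cc[n-1] \to A$ satisfies
\[
  \distortion(\phi) \geq \frac{\log n}{20}.
\]
The same holds with $\cc[n-1]$ replaced by any connected Cayley graph of an abelian group of order $2^{n-1}$.
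\end{theorem}

The halfspace has many light coordinates and about $\sqrt{n}$ heavy ones.
It contains a slab in which all the heavy coordinates are forced to be $1$, and there neighborhoods grow slowly.
A little higher up the symmetric chains, any one heavy coordinate may be switched off,
and the volume jumps by a factor of about $\sqrt{n}$.
By Pl\"unnecke's inequality, slow growth cannot be followed by such a jump in an abelian group.
Uneven density is also the obstruction in the theorem of Burago and Kleiner~\cite{BK} and McMullen~\cite{McM}
on separated nets in the plane, although the arguments there are different.

\subsubsection*{Bijections from a halfspace to itself}

Since the cube is a group, the result of~\cite{BCS} implies that the Hamming ball is \emph{bi-Lipschitz transitive}:
any of its points can be taken to any other by an $O(1)$-bi-Lipschitz bijection of the ball to itself.
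This led to a second problem, also in~\cite[Section 5]{BCS}.

\begin{problem}\label{problem:transitive}
Is every halfspace bi-Lipschitz transitive?
\end{problem}

In Section~\ref{sec:transitive} we localize the proof of Theorem~\ref{thm:lower},
and obtain a negative answer even for balanced halfspaces.

\begin{theorem}\label{thm:transitive}
For all sufficiently large $n$ there are a balanced halfspace $A \seq \cc$ and points $a,b \in A$
such that every bijection $\phi \colon A \to A$ with $\phi(a) = b$ satisfies
\[
  \distortion(\phi) = \Omega\Big(\sqrt{\log n/\log\log n}\Big).
\]
\end{theorem}

\subsubsection*{Bijections for halfspaces with few distinct weights}

The weights in our counterexamples grow with $n$. The next theorem shows that, as integers, they have to.
We state it for positive weights.%
\footnote{A negative weight is made positive by complementing its coordinate.
Coordinates of weight zero split off as a cube, on which we may use the identity mapping.}

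\begin{theorem}\label{thm:upper}
Let $A \seq \cc$ be a balanced halfspace whose weights lie in $[1,\alpha]$ and take at most $k$ distinct values.
Then there is an $O(k^4\alpha)$-bi-Lipschitz bijection from $\cc[n-1]$ to $A$.

Conversely, for every even $\alpha \geq 2$ and all sufficiently large $n$, there is a balanced halfspace with weights $1$ and $\alpha$
for which no such bijection is $(\alpha/4)$-bi-Lipschitz.
\end{theorem}

The proof is in Section~\ref{sec:upper}. It extends the chain method of~\cite{BCS,RS} from equal weights to unequal ones.
In particular, the halfspace of Theorem~\ref{thm:lower} admits a bijection of distortion $O(\log^2 n)$.
For integer weights we get the following answer to Problem~\ref{problem:halfspaces}.

\begin{corollary}\label{cor:integer}
Let $C(W)$ be the least number such that, for all $n$, every balanced halfspace in $\cc$ with weights in $\{1,\dots,W\}$
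is the image of $\cc[n-1]$ under a $C(W)$-bi-Lipschitz bijection. Then $C(W) = \Omega(W)$ and $C(W) = O(W^5)$.
\end{corollary}

\subsection{Notation}\label{sec:notation}

We write $|x|$ for the Hamming weight of $x$, which we also call its \emph{level},
$\dist$ for the Hamming distance, and $\circ$ for concatenation. Logarithms are to base $2$.

A halfspace $A$ with positive weights is a monotone set. Hence any two of its points are joined by a
shortest path of the cube that stays in $A$, namely one through their coordinate-wise OR.
It follows that the Lipschitz constants of the bijections we consider are attained on edges, and are positive integers.
For $X \seq A$ we denote by $\Gamma_r(X)$ the set of points \emph{of $A$} at distance at most $r$ from $X$.

In a Cayley graph of an abelian group, such as the cube, $B_r$ denotes the ball of radius $r$ around $0$.
Thus $X + B_r$ is the $r$-neighborhood of $X$, and $B_r + B_s = B_{r+s}$.

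\subsection{The BTK partition}\label{sec:BTK}

We recall the partition of~\cite{BTK}, in the form used in~\cite{BCS,RS}.
Given $x \in \cc$, read each $1$ as an opening parenthesis and each $0$ as a closing one, and \emph{mark} all the matched pairs.
Every coordinate between the two members of a pair is marked, and the unmarked coordinates spell a string $0\dots01\dots1$.
The \emph{BTK chain} of $x$ consists of the strings that agree with $x$ on the marked coordinates,
and have the form $0\dots01\dots1$ on the others.
If $x$ has $\kappa$ marked pairs, then its chain is a path $(c_\kappa,\dots,c_{n-\kappa})$ with $|c_i| = i$.
A step up the chain changes the rightmost unmarked $0$ to $1$, and a step down changes the leftmost unmarked $1$ to $0$.
These chains partition $\cc$, and they are stable in the following sense.

\begin{lemma}[{\cite[Lemma 2.1]{RS}}, implicit in~\cite{BCS}]\label{lemma:BTK}
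Let $(c_\kappa,\dots,c_{n-\kappa})$ and $(c'_{\kappa'},\dots,c'_{n-\kappa'})$ be the BTK chains of two points at distance at most $1$.
Then $|\kappa - \kappa'| \leq 1$, and $\dist(c_i,c'_{i'}) \leq |i-i'| + 6$ for all $i$ and $i'$.
\end{lemma}

\section{Any Bijection from the Cube to a Certain Halfspace has Large Distortion}\label{sec:lower}

This section is devoted to Theorem~\ref{thm:lower}.
Call a triple of integers $(N,m,\alpha)$ \emph{admissible} if $N$ is odd, $\alpha \geq 2$ is even, $m \geq 2$, and $N \geq 4\alpha^2 m$.
For such a triple let
\[
  A_{N,m,\alpha} = \Big\{ (x,z) \in \cc[N] \times \cc[m] \colon |x| + \alpha|z| > \frac{N+\alpha m}{2} \Big\}.
\]
This is a balanced halfspace, because $N + \alpha m$ is odd. Writing $t = (N - \alpha m + 1)/2$, we have
\begin{equation}\label{eq:membership}
  (x,z) \in A_{N,m,\alpha} \quad \text{if and only if} \quad |x| \geq t + \alpha(m - |z|).
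\end{equation}
We prove the following more precise statement.

\begin{proposition}\label{prop:lower}
Let $(N,m,\alpha)$ be admissible, let $G$ be a connected Cayley graph of a finite abelian group,
and let $\phi \colon G \to A_{N,m,\alpha}$ be a bijection.
Then $\Lip(\phi) > \alpha/2$ or $\distortion(\phi) \geq (\log m)/10$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take $\alpha = 2\lceil \log n\rceil$, and choose $m \in \{\lceil\sqrt n\,\rceil, \lceil\sqrt n\,\rceil+1\}$ so that $N = n-m$ is odd.
The triple is admissible for large $n$, and both alternatives in Proposition~\ref{prop:lower} give $\distortion(\phi) \geq (\log n)/20$.
\end{proof}

The proposition follows by comparing two lemmas. The first describes the growth of neighborhoods in the halfspace.

\begin{lemma}\label{lemma:growth}
Let $(N,m,\alpha)$ be admissible, and let $T = \{(x,1^m) \colon t \leq |x| < t + \alpha/2\} \seq A_{N,m,\alpha}$. Then
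\begin{enumerate}
\item $|\Gamma_{\alpha/2}(T)| \leq 3|T|$.
\item $|\Gamma_{\alpha+1}(X)| \geq (m+1)|X|$ for every $X \seq T$.
\end{enumerate}
\end{lemma}

The second is Pl\"unnecke's inequality~\cite{Plu}, in the form given by Petridis~\cite{Pet}.

\begin{lemma}\label{lemma:plunnecke}
Let $T$ and $B$ be finite non-empty subsets of an abelian group with $|T+B| \leq K|T|$.
Then there is a non-empty $X \seq T$ such that $|X + \ell B| \leq K^\ell |X|$ for all $\ell \geq 1$,
where $\ell B$ is the sum of $\ell$ copies of $B$.
\end{lemma}

Before proving the lemmas we derive the proposition from them.

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $L = \Lip(\phi)$ and $L' = \Lip(\phi^{-1})$, and suppose that $L \leq \alpha/2$.
Then $j = \lfloor \alpha/(2L) \rfloor$ satisfies $j \geq \alpha/(4L)$.
Let $T' = \phi^{-1}(T)$. Since $jL \leq \alpha/2$ we have $\phi(T' + B_j) \seq \Gamma_{\alpha/2}(T)$,
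and so $|T' + B_j| \leq 3|T'|$ by the first item of Lemma~\ref{lemma:growth}.
Applying Lemma~\ref{lemma:plunnecke} with $\ell = 6LL'$ we find a non-empty $X \seq T'$ with
\[
  |X + B_{\ell j}| \leq 3^{\ell}|X|.
\]
Now $\ell j \geq \frac32 \alpha L' \geq (\alpha+1)L'$, and therefore $X + B_{\ell j}$ contains $\phi^{-1}(\Gamma_{\alpha+1}(\phi(X)))$.
By the second item of Lemma~\ref{lemma:growth} the latter set has at least $(m+1)|X|$ points.
Hence $m + 1 \leq 3^{6LL'} \leq 2^{10LL'}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma:growth}]
Every $(x,z) \in \Gamma_{\alpha/2}(T)$ has $|x| < t+\alpha$, so by~\eqref{eq:membership} it has $z = 1^m$ and $|x| \geq t$.
Put $\epsilon = \alpha m/N \leq 1/(4\alpha)$. For $t \leq i < N$,
\[
  \binom{N}{i+1} \Big/ \binom{N}{i} \leq \frac{N-t}{t+1} \leq \frac{1+\epsilon}{1-\epsilon} \leq e^{2\epsilon/(1-\epsilon)}.
\]
Therefore $\binom{N}{i+\alpha/2} \leq e^{\alpha\epsilon/(1-\epsilon)}\binom{N}{i} \leq e^{2/7} \binom{N}{i} \leq 2\binom{N}{i}$
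for $t \leq i < t+\alpha/2$. Summing over $i$ gives $|\Gamma_{\alpha/2}(T) \setminus T| \leq 2|T|$, which is the first item.

For the second item let $(x,1^m) \in T$. The BTK chain of $x$ reaches level $N - |x|$. Also
\[
  2|x| + \alpha \leq 2t + 2\alpha - 2 = N - \alpha(m-2) - 1 < N.
\]
So the chain contains a point $x^{\uparrow}$ at level $|x| + \alpha$. The mapping $x \mapsto x^{\uparrow}$ is injective, as the chains are disjoint.
By~\eqref{eq:membership}, for each of the $m+1$ strings $z$ with at most one zero, the point $(x^{\uparrow},z)$ lies in $A_{N,m,\alpha}$,
and its distance from $(x,1^m)$ is at most $\alpha+1$. As $(x,1^m)$ ranges over $X$ this gives $(m+1)|X|$ distinct points.
\end{proof}

For completeness we reproduce the short argument of Petridis.

\begin{proof}[Proof of Lemma~\ref{lemma:plunnecke}]
Choose a non-empty $X \seq T$ that minimizes $K_0 = |X+B|/|X|$. Then $K_0 \leq K$, and $|Y+B| \geq K_0|Y|$ for all $Y \seq X$.
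We show by induction on $|C|$ that $|X+B+C| \leq K_0|X+C|$ for every finite set $C$.
The lemma follows on taking $C = (\ell-1)B$ for $\ell = 2,3,\dots$.

The empty set is trivial. Let $C = C' \cup \{c\}$ with $c \notin C'$, and let $Y = \{x \in X \colon x + c \in X + C'\}$.
Then $|X+C| = |X+C'| + |X| - |Y|$ and $Y + B + c \seq X + B + C'$. Hence
\[
  |X+B+C| \leq |X+B+C'| + |X+B| - |Y+B| \leq K_0\big(|X+C'| + |X| - |Y|\big). \qedhere
\]
\end{proof}

\section{A Halfspace that is not Bi-Lipschitz Transitive}\label{sec:transitive}

We now prove Theorem~\ref{thm:transitive}. Near the all-ones point, $A_{N,m,\alpha}$ coincides with the cube,
so Lemma~\ref{lemma:plunnecke} can be used there.
We replace the slab $T$ by a part of it that is small enough for its image to stay in this region.

\begin{proposition}\label{prop:transitive}
Let $(N,m,\alpha)$ be admissible and let $A = A_{N,m,\alpha}$. Let $a = (x_0,1^m)$, where $|x_0| = t$, and let $b = (1^N,1^m)$.
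Then every bijection $\phi \colon A \to A$ with $\phi(a) = b$ satisfies
\[
  \distortion(\phi) \geq \min\Big\{\alpha,\ \frac{\log m}{(\alpha+1)\log(180\alpha)}\Big\}.
\]
\end{proposition}

\begin{proof}
Let $L = \Lip(\phi)$ and $L' = \Lip(\phi^{-1})$. We may assume that $LL' < \alpha$.
Let $\rho = \lfloor N/(10\alpha) \rfloor$. By admissibility $N \geq 32$ and $\alpha m \leq N/8$, and moreover
\[
  N/(20\alpha) \leq \rho \leq t/2 \leq (N-t)/2.
\]
Let $U$ consist of the points $(x,1^m)$ where $x$ is obtained from $x_0$ by flipping exactly $\rho$ of its ones and exactly $\rho$ of its zeros.
Then $U$ is contained in the set $T$ of Lemma~\ref{lemma:growth}, and $|U| = \binom{t}{\rho}\binom{N-t}{\rho}$.

We first bound $|\Gamma_{L'}(U)|$. Since $L' < \alpha$, every $(x,z) \in \Gamma_{L'}(U)$ has $|x| < t+\alpha$, and hence $z = 1^m$.
The string $x$ is obtained from $x_0$ by flipping $i$ ones and $i'$ zeros, where $|i-\rho| + |i'-\rho| \leq L'$.
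There are at most $(2L'+1)^2 \leq 9^{L'}$ such pairs $(i,i')$.
Comparing consecutive binomial coefficients gives $\binom{t}{i} \leq (N/\rho)^{|i-\rho|}\binom{t}{\rho}$, and likewise with $N-t$ and $i'$. Thus
\[
  |\Gamma_{L'}(U)| \leq (9N/\rho)^{L'}|U| \leq (180\alpha)^{L'}|U|.
\]

Next, regard $\phi(U)$ as a subset of the group $\cc[N+m]$.
Every point $(x,z)$ of $\phi(U) + B_1$ is within distance $2\rho L + 1 \leq N/4$ of $b$.
It therefore has $|x| \geq 3N/4 \geq t + \alpha m$, and belongs to $A$ by~\eqref{eq:membership}.
It follows that $\phi(U) + B_1 \seq \phi(\Gamma_{L'}(U))$, and so $|\phi(U) + B_1| \leq (180\alpha)^{L'}|U|$.
By Lemma~\ref{lemma:plunnecke}, with $\ell = L(\alpha+1)$, there is a non-empty $X \seq U$ such that
\[
  |\phi(X) + B_{\ell}| \leq (180\alpha)^{LL'(\alpha+1)}|X|.
\]
The set on the left contains $\phi(\Gamma_{\alpha+1}(X))$, which has at least $(m+1)|X|$ points by Lemma~\ref{lemma:growth}.
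Taking logarithms finishes the proof.
\end{proof}

Theorem~\ref{thm:transitive} follows by choosing $N$ and $m$ as in the proof of Theorem~\ref{thm:lower},
and $\alpha = 2\lceil \sqrt{\log n/\log\log n}\,\rceil$.

\section{A Bijection from the Cube to a Halfspace with Few Weights}\label{sec:upper}

It remains to prove Theorem~\ref{thm:upper}. Its second part is immediate from Proposition~\ref{prop:lower}.
Indeed, choose $N$ and $m$ as before, with $n$ so large that the triple is admissible and $\log m \geq \alpha^2$.
Then every bijection has $\Lip(\phi) > \alpha/2$ or $\distortion(\phi) \geq \alpha^2/10 > (\alpha/4)^2$.

For the first part we simulate a coordinate of weight $a$ by $a$ coordinates of weight $1$,
and squeeze each BTK chain of the resulting larger cube into its upper half.
This produces a blurred copy of $A$, which we then correct by short moves.

We begin with a normalization. Group the coordinates by weight into blocks of sizes $n_1,\dots,n_k$, and write $x = x^1 \circ \dots \circ x^k$.
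Adding an empty block if necessary, we may assume that $k$ is odd.
Since the weighted sum never vanishes, a small change of the weights does not change $A$.
After perturbing and rescaling we may therefore assume that block $j$ has weight $a_j$, a positive even integer,
and that the ratio of any two weights is at most $2\alpha$. Put
\[
  S(x) = \sum_{j=1}^k a_j\Big(|x^j| - \frac{n_j}{2}\Big), \qquad E = \sum_{j=1}^k a_j, \qquad M = \min_j a_j .
\]
Then $A = \{x \colon S(x) > 0\}$, the function $S$ never vanishes, and $E/M \leq 2k\alpha$.

A \emph{box} is a product $C_1 \times \dots \times C_k$, where $C_j$ is a BTK chain of $\cc[n_j]$. The boxes partition $\cc$.
Two boxes, possibly equal, are \emph{neighboring} if they contain points at distance at most $1$.

Let $R = \prod_{j} \{0,\dots,a_j-1\}$, let $\lambda_j = a_j(n_j+1) - 1$, and let $\Lambda = \sum_j \lambda_j$. Note that $\Lambda$ is odd.
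For $x \in \cc$ and $r \in R$ we define a string $y(x,r) = y^1 \circ \dots \circ y^k \in \cc[\Lambda]$ as follows.
If $x^j$ has $\kappa_j$ marked pairs, then
\begin{equation}\label{eq:inflate}
  y^j = 1^{s_j} \circ 0^{\lambda_j - s_j - o_j} \circ 1^{o_j},
  \quad \text{where} \quad s_j = a_j\kappa_j \quad \text{and} \quad o_j = a_j(|x^j| - \kappa_j) + r_j .
\end{equation}
As $x^j$ runs along its chain and $r_j$ varies, $s_j$ is fixed and $o_j$ takes each value in $\{0,\dots,\lambda_j - 2s_j\}$ exactly once.
We have $|y^j| = a_j|x^j| + r_j$, and hence
\begin{equation}\label{eq:weight}
  |y(x,r)| - \frac{\Lambda}{2} = S(x) + \xi(r), \quad \text{where} \quad \xi(r) = \sum_{j=1}^k \Big(r_j - \frac{a_j-1}{2}\Big).
\end{equation}
We abbreviate $y(x) = y(x,0)$. Clearly $\dist(y(x,r),y(x)) \leq E$, and
\begin{equation}\label{eq:same box}
  \dist(y(x),y(x')) = \sum_{j=1}^k a_j \big| |x^j| - |x'^j| \big| \quad \text{for $x,x'$ in the same box.}
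\end{equation}

\begin{claim}\label{claim:union}
For every box $P$, the mapping $(x,r) \mapsto y(x,r)$ is a bijection from $P \times R$ to a union of BTK chains of $\cc[\Lambda]$.
\end{claim}

\begin{proof}
By the remark after~\eqref{eq:inflate} the mapping is injective, and its image consists of all the strings whose $j$th block,
for every $j$, is $1^{s_j}0^{s_j}$ followed by a string of the form $0\dots01\dots1$.
In such a string all the prefixes $1^{s_j}0^{s_j}$ are marked.
A $0$ that immediately follows an unmarked $0$ is unmarked, since otherwise its pair would enclose an unmarked coordinate.
So the rightmost unmarked $0$ is the last $0$ of its block, and a step up the chain stays in the image.
Symmetrically, the leftmost unmarked $1$ is the first $1$ of some suffix $1^{o_j}$, and a step down stays in the image as well.
\end{proof}

\begin{claim}\label{claim:distances}
Let $x,x' \in \cc$.
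\begin{enumerate}
\item If $\dist(x,x') \leq 1$, then $\dist(y(x),y(x')) \leq 3E$.
\item If $x$ and $x'$ lie in neighboring boxes, then $\dist(x,x') \leq 6 + \dist(y(x),y(x'))/M$.
\end{enumerate}
\end{claim}

\begin{proof}
In the first item at most one block $j$ changes. By Lemma~\ref{lemma:BTK} the number $\kappa_j$ changes by at most $1$.
Thus $s_j$ changes by at most $a_j$ and $o_j$ by at most $2a_j$, so $y^j$ changes in at most $3a_j$ coordinates.

In the second item the two boxes have the same chain in all blocks but at most one, and Lemma~\ref{lemma:BTK} applies to that block.
Hence $\dist(x,x') \leq 6 + \sum_j \big| |x^j| - |x'^j| \big|$.
The $j$th blocks of $y(x)$ and $y(x')$ have Hamming weights $a_j|x^j|$ and $a_j|x'^j|$, so the sum is at most $\dist(y(x),y(x'))/M$.
\end{proof}

Next we recall the squeezing operation of~\cite{BCS}.
For a BTK chain $(c_\kappa,\dots,c_\tau)$ of $\cc[\Lambda]$, where $\tau = \Lambda - \kappa$, let
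\[
  h(c_i) = c_{\lceil (i+\tau)/2 \rceil}.
\]
Since $\Lambda$ is odd, $h$ maps each chain two-to-one onto its part above level $\Lambda/2$.

\begin{claim}\label{claim:squeeze}
For all $y,y' \in \cc[\Lambda]$ we have
\[
  \dist(h(y),h(y')) \leq 7\,\dist(y,y') \qquad \text{and} \qquad \dist(y,y') \leq 10\,\dist(h(y),h(y')) + 1 .
\]
\end{claim}

\begin{proof}
We use Lemma~\ref{lemma:BTK} throughout.
If $y$ and $y'$ are adjacent, then the top levels of their chains differ by at most $1$.
So the levels of $h(y)$ and $h(y')$ differ by at most $1$, and their distance is at most $7$. This implies the first inequality.

If $h(y) = h(y')$ then $\dist(y,y') \leq 1$. Suppose that $h(y)$ and $h(y')$ are adjacent.
The level of $y$ is $2|h(y)| - \tau$ or $2|h(y)| - \tau - 1$, and similarly for $y'$.
So the levels of $y$ and $y'$ differ by at most $4$, and $\dist(y,y') \leq 10$.
In general, join $h(y)$ to $h(y')$ by a shortest path above level $\Lambda/2$, and choose a preimage of each of its inner points.
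\end{proof}

\subsection{The mapping}\label{sec:mapping}

For $(x,r) \in \cc \times R$, Claim~\ref{claim:union} gives a unique pair $(x^*,r^*)$, with $x^*$ in the box of $x$, such that
\[
  y(x^*,r^*) = h(y(x,r)).
\]
By~\eqref{eq:weight}, the mapping $(x,r) \mapsto (x^*,r^*)$ is two-to-one onto the set of pairs on which $S + \xi$ is positive.
So if $(x,r)$ is uniformly random, then $x^*$ takes each value $v$ with probability $2^{1-n}\nu(v)$, where
\[
  \nu(v) = \Pr_{r \in R}[S(v) + \xi(r) > 0].
\]
The function $\nu$ is the blurred copy of $A$ mentioned above. The following lemma removes the blur.

\begin{lemma}\label{lemma:correct}
There is a coupling of a point $v$ with distribution $2^{1-n}\nu$ and a uniformly random point $z \in A$,
in which $v$ and $z$ always lie in the same box and satisfy $\dist(y(v),y(z)) \leq 4k^3E$.
\end{lemma}

We first finish the proof of the theorem, and prove the lemma afterwards.

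\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Choose $(x,r)$ uniformly at random, and then choose $z$ according to the coupling of Lemma~\ref{lemma:correct}, conditioned on $v = x^*$.
Then $x$ is uniform in $\cc$ and $z$ is uniform in $A$.
Say that $x$ and $z$ are \emph{partners} if the pair $(x,z)$ occurs with positive probability.
Partners lie in the same box. Passing through $h(y(x,r)) = y(x^*,r^*)$ and $y(x^*)$, we see that they satisfy
\begin{equation}\label{eq:partners}
  \dist(h(y(x)),y(z)) \leq 7E + E + 4k^3E \leq 12k^3E .
\end{equation}
Let $C = 6 + 271k^3E/M = O(k^4\alpha)$, and let $(x,z)$ and $(x',z')$ be two pairs of partners.
We consider two cases. In both, the two pairs lie in neighboring boxes.

\paragraph{Case 1 ($\dist(x,x') \leq 1$).}
By Claims~\ref{claim:distances} and~\ref{claim:squeeze} we have $\dist(h(y(x)),h(y(x'))) \leq 21E$.
Then~\eqref{eq:partners} gives $\dist(y(z),y(z')) \leq 45k^3E$, and Claim~\ref{claim:distances} gives $\dist(z,z') \leq C$.

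\paragraph{Case 2 ($\dist(z,z') \leq 1$).}
By Claim~\ref{claim:distances} and~\eqref{eq:partners} we have $\dist(h(y(x)),h(y(x'))) \leq 27k^3E$.
Then Claim~\ref{claim:squeeze} gives $\dist(y(x),y(x')) \leq 271k^3E$, and Claim~\ref{claim:distances} gives $\dist(x,x') \leq C$.

\medskip
Every point of $\cc$ and every point of $A$ has a partner.
Following a shortest path in $\cc$, or in $A$, we conclude that any two pairs of partners satisfy
\begin{equation}\label{eq:quasi}
  \dist(z,z') \leq C\max\{1,\dist(x,x')\} \quad \text{and} \quad \dist(x,x') \leq C\max\{1,\dist(z,z')\}.
\end{equation}

Finally we extract a bijection by the Birkhoff--von Neumann theorem, as is done in~\cite{BS}.
Let $u$ consist of the first $n-1$ bits of $x$.
The joint distribution of $u$ and $z$, multiplied by $2^{n-1}$, is a doubly stochastic matrix, so its support contains a perfect matching.
That is, there is a bijection $\phi \colon \cc[n-1] \to A$ such that for every $u$ the point $\phi(u)$ is a partner of $u \circ b_u$ for some bit $b_u$.
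For $u \neq u'$ we have
\[
  \dist(u,u') \leq \dist(u \circ b_u, u' \circ b_{u'}) \leq 2\,\dist(u,u').
\]
By~\eqref{eq:quasi}, $\Lip(\phi) \leq 2C$ and $\Lip(\phi^{-1}) \leq C$.
\end{proof}

We are left with Lemma~\ref{lemma:correct}. We shift the excess mass along long paths, in such a way that each piece of mass moves only a little.
Johnston and Scott~\cite{JS} remove the imbalance of a random function in a similar manner.
To keep our paths near $A$ we order their steps as in the cycle lemma of Dvoretzky and Motzkin~\cite{DM}.
Morris and Sinclair~\cite{MS} use more elaborate orderings to route paths inside a halfspace.

\begin{proof}[Proof of Lemma~\ref{lemma:correct}]
To \emph{reflect} block $j$ of $x$ is to replace $x^j$ by the point at level $n_j - |x^j|$ of its chain.
Let $\bar x$ be obtained from $x$ by reflecting all the blocks, so that $S(\bar x) = -S(x)$.
The random variable $\xi$ is symmetric, $|\xi| < E/2$, and $S + \xi$ never vanishes.
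Therefore $\nu(x) + \nu(\bar x) = 1$ for all $x$, we have $\nu \geq 1/2$ on $A$, and $\nu(x) = 1$ when $S(x) \geq E/2$.
Writing $F = \{x \colon 0 < S(x) < E/2\}$, and $\delta_x$ for the unit mass at $x$, we get
\begin{equation}\label{eq:difference}
  \nu - \one_A = \sum_{x \in F} \nu(\bar x)\,(\delta_{\bar x} - \delta_x).
\end{equation}

\paragraph{The paths.}
Fix $x \in F$, and let $\sigma_i = \sum_{j \leq i} a_j(|x^j| - n_j/2)$. Then $\sigma_0 = 0 < S(x) = \sigma_k$.
Choose $p = p(x) \in \{1,\dots,k\}$ with $\sigma_p$ maximal.
Go from $x$ to $\bar x$ by reflecting the blocks in the order $p+1,\dots,k,1,\dots,p$, each time walking along the chain of the block.
We call the part of this path on which block $j$ moves its \emph{leg $j$}. At the end of leg $j$ the value of $S$ is
\[
  \begin{cases}
    \phantom{-}S(x) + 2(\sigma_p - \sigma_j) & \text{if } j > p, \\
    -S(x) + 2(\sigma_p - \sigma_j) & \text{if } j \leq p.
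  \end{cases}
\]
Since $S$ is monotone on each leg, $S \geq -S(x) > -E/2$ along the whole path.

Let $q_j = \lceil E/a_j \rceil$, so that $E \leq a_jq_j < 2E$.
The \emph{stations} of leg $j$ are its first point and every $q_j$th point of the leg after that.
The values of $S$ at two stations of the same leg differ by at least $E$. Hence each leg has at most one station outside $A$.
List the stations of all the legs in order, delete those outside $A$, and append $\bar x$.
We obtain a sequence $x = v_0,v_1,\dots,v_\ell = \bar x$ in the box of $x$, with $v_0,\dots,v_{\ell-1} \in A$.
At most $k$ stations were deleted, so by~\eqref{eq:same box}
\begin{equation}\label{eq:step}
  \dist(y(v_i),y(v_{i+1})) \leq 2(k+1)E \leq 4kE \quad \text{for all } i < \ell.
\end{equation}

\paragraph{The congestion.}
Fix a point $v$ and indices $p,j \in \{1,\dots,k\}$.
We claim that at most one $x \in F$ with $p(x) = p$ has $v$ as a station of leg $j$.
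Indeed, $p$ and $j$ determine which blocks have already been reflected, so $v$ determines $x^i$ for all $i \neq j$.
Furthermore, $x^j$ lies on the chain of $v^j$, and $|x^j| \equiv |v^j| \pmod{q_j}$.
The values of $S$ at two different candidates would thus differ by at least $a_jq_j \geq E$, which is impossible in $F$.
Consequently, each point occurs at most $k^2$ times as a station, counting over all $x \in F$ and all legs.

\paragraph{Moving the mass.}
Start with the mass distribution $\one_A$, and perform $k^2$ rounds.
In each round, simultaneously for all $x \in F$ and all $i < \ell$, move mass $\nu(\bar x)/k^2$ from $v_i$ to $v_{i+1}$ in the sequence of $x$.
By~\eqref{eq:difference} each round adds $(\nu - \one_A)/k^2$ to the distribution.
So at the start of any round the distribution is a convex combination of $\one_A$ and $\nu$, and each point of $A$ holds mass at least $1/2$.
Only points of $A$ send mass, and each of them sends at most $k^2 \cdot \frac{1}{2k^2} = \frac12$ in a round.
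Hence every round can be carried out using only mass that is present at its start.
After the last round the distribution is $\nu$.
Each piece of mass has stayed in its box, and has made at most $k^2$ moves, each satisfying~\eqref{eq:step}.
Multiplying the masses by $2^{1-n}$ gives the required coupling.
\end{proof}

\section{Open Problems}

We close with three questions.

\begin{question}
Theorem~\ref{thm:lower} gives a lower bound of $\Omega(\log n)$ on the distortion.
Does every balanced halfspace in $\cc$ admit a bijection from $\cc[n-1]$ with distortion $(\log n)^{O(1)}$?
\end{question}

\begin{question}
Is the dependence on $k$ in Theorem~\ref{thm:upper} necessary?
For example, is there an $O(1)$-bi-Lipschitz bijection from $\cc[n-1]$ to every balanced halfspace whose weights lie in $[1,2]$?
\end{question}

\begin{question}
For weights $1$ and $\alpha$, Theorem~\ref{thm:upper} determines the worst-case bi-Lipschitz constant up to a constant factor,
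but places the worst-case distortion only between $\Omega(\alpha)$ and $O(\alpha^2)$. What is its true order?
\end{question}

\end{document}
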